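\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\Ex}{\mathsf E}
\newcommand{\inv}{^{-1}}
\newcommand{\ad}{^{\mathrm{ad}}}
\newcommand{\Db}{\overline{\Delta}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GSp}{\operatorname{GSp}}

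\title[The $C^*$-algebras of Bost, Connes and Marcolli]{The ideal structure of the\\ Bost--Connes--Marcolli $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the primitive ideal space, with its topology, of the Bost--Connes--Marcolli $C^*$-algebra of an arbitrary Shimura datum, reductive monoid and level. This contains the theorem of Laca and Raeburn on the Bost--Connes algebra and Takeishi's extension to number fields, and it covers the $\GL_2$-algebra of Connes and Marcolli. We then solve the same problem for the action of $\GL_n(k)$ on the full adelic matrices $M_n(\A_k)$, for every $n$ and every global field $k$.
\end{abstract}
\maketitle

\section*{Introduction}

The Hecke $C^*$-algebra of Bost and Connes \cite{BC} is the first member of a large family. Connes and Marcolli \cite{CM} constructed an analogue for $\GL_2$, and Ha and Paugam \cite{HP} attached such an algebra to every Shimura datum $(G,X)$, together with a monoid $M$ having unit group $G$ and a level structure. Laca and Raeburn \cite{LR} showed that the primitive ideals of the original algebra correspond to the proper subsets of the set of primes and the characters of $\Q^*_+$, and they described the topology. Takeishi \cite{Ta} extended their theorem to the multiplicative group of a number field, and his description enters the proof that the algebra determines the field \cite{KT}. In these results $G$ is a torus. We know of no earlier computation for a nonabelian $G$.

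Here we compute the primitive ideal space, and therefore the lattice of ideals, for the whole family (Theorem~\ref{summary}). No restriction is placed on the Shimura datum, the monoid or the level. When $M$ has a zero and $G$ has weak approximation, the power set of the primes is replaced, at the usual levels, by $\prod_p G(\Q_p)\backslash M(\Q_p)$. For example, the primitive ideals of the Connes--Marcolli algebra correspond to the nonzero families of subspaces $L_p\subset\Q_p^2$ and the characters of $\Q_+^*$. In general the answer also involves the minimal ideal of $M$ and the defect of weak approximation.

Like Laca and Raeburn, we pass to a Morita equivalent crossed product and compute its quasi-orbit space. The theorem of Williams on which they rely does not apply, because the acting group need not be abelian or even amenable. We show, however, that every quasi-orbit contains a point with central isotropy, and in \S1 we extend Williams' theorem to such actions of exact groups. This extension adapts known methods. The argument with extensions of states is familiar from the work of Archbold and Spielberg \cite{AS}, and the use of exactness comes from Exel \cite{Ex} and Sierakowski \cite{Si}. Echterhoff and Laca \cite{EL} exploited the existence of one free point in each quasi-orbit, and Christensen and Neshveyev \cite[\S6]{CN} classified the primitive ideals for a class of groupoids with essentially central isotropy. Our main task is the arithmetic one in \S2.

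Laca and Raeburn also treated the action of $\Q^*$ on the full adeles, and Bruce and Takeishi \cite{BT} extended that result to number fields. In \S3 we extend it to $n\times n$ matrices over any global field. The quasi-orbits now correspond to the closed $k$-linear subspaces of $\A_k^n$. Some of them are closed orbits with noncentral isotropy, and these carry primitive ideals which have no counterpart for $n=1$ (Theorem~\ref{full} and Corollary~\ref{fulladeles}). As is usual for these algebras, all our completions are reduced ones.

\section{Williams' theorem for exact groups}

Let $\Gamma$ be a countable group acting on a second countable locally compact Hausdorff space $\Omega$, and let $B=C_0(\Omega)\rtimes_r\Gamma$. Two points lie in the same \emph{quasi-orbit} if their orbits have the same closure. The quotient map onto the space of quasi-orbits is open.

Let $\psi$ be a character of an amenable subgroup $R$ of the isotropy group $\Gamma_\omega$. We always extend $\psi$ by zero to a function on $\Gamma$, and we write $\delta$ for $\psi$ when $R$ is trivial. If $\varepsilon_\omega$ is evaluation at $\omega$, then $\pi_{\omega,\psi}:=\Ind_R^\Gamma(\varepsilon_\omega\times\psi)$ is a representation of $B$. It is the GNS representation of the state
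\[
\varphi_{\omega,\psi}(fu_g)=f(\omega)\psi(g),
\]
so an ideal lies in $\ker\pi_{\omega,\psi}$ exactly when $\varphi_{\omega,\psi}$ vanishes on it. Suppose $\psi$ extends to a character $\psi'$ of a larger amenable subgroup $R'$ of $\Gamma_\omega$. Then $\psi'$ is weakly contained in $\Ind_R^{R'}\psi\cong\psi'\otimes\ell^2(R'/R)$, and hence
\begin{equation}\label{weak}
\ker\pi_{\omega,\psi}\subset\ker\pi_{\omega,\psi'}.
\end{equation}
Every state $\varphi$ of $B$ which extends $\varepsilon_\omega$ satisfies
\begin{equation}\label{state}
\varphi(fu_g)=0\quad\text{whenever } g\omega\ne\omega.
\end{equation}
Indeed, $\varphi(fu_g)=\varphi(hfu_gh)$ for every $h\in C_c(\Omega)$ with $h(\omega)=1$, and $hfu_gh=0$ if the support of $h$ is small.

Let $C$ be a central subgroup of $\Gamma$, let $B_0=C_0(\Omega)\rtimes C$, and let $\Ex:B\to B_0$ be the canonical faithful conditional expectation. For $\chi\in\widehat C$ we write $\varphi_{\omega,\chi}$ and $\pi_{\omega,\chi}$ for the state and representation defined by $\chi|_{C_\omega}$. We need two known theorems.

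\begin{itemize}
\item[(W)] (Williams \cite[Theorem 8.39 and Remark 8.40]{Wi}.) The representations $\Ind_{C_\omega}^C(\varepsilon_\omega\times\chi)$ are irreducible, and their kernels define a continuous open surjection $q:\Omega\times\widehat C\to\Prim B_0$. We have $q(\omega,\chi)=q(\omega',\chi')$ if and only if $\overline{C\omega}=\overline{C\omega'}$ and $\chi=\chi'$ on $C_\omega$.
\item[(E)] (Exel \cite[\S5]{Ex}.) If $\Gamma/C$ is exact, then every ideal $J$ of $B$ with $\Ex(J)\subset J$ is generated by $J\cap B_0$.
\end{itemize}
Exel's theorem is applied here to the grading of $B$ by $\Gamma/C$, whose Fourier coefficients are $b\mapsto\Ex(bu_g^*)u_g$. We recall that countable linear groups are exact \cite{GHW}, and that exactness is preserved by extensions \cite{KW}.

\begin{theorem}\label{williams}
Suppose that $\Gamma/C$ is exact and that every quasi-orbit contains a point $\omega$ with $\Gamma_\omega\subset C$. Then $I(\omega,\chi):=\ker\pi_{\omega,\chi}$ defines a continuous open surjection $I:\Omega\times\widehat C\to\Prim B$, and
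\begin{equation}\label{incl}
I(\omega,\chi)\subset I(\omega',\chi')\iff \omega'\in\overline{\Gamma\omega}\ \text{ and }\ \chi=\chi'\text{ on }C_\omega .
\end{equation}
\end{theorem}

\begin{proof}
Let $\Gamma$ act on the first factor of $\Omega\times\widehat C$; then $q$ is equivariant. Call a subset \emph{saturated} if it is closed, $\Gamma$-invariant and a union of fibres of $q$. For an ideal $J$ of $B_0$ or of $B$, put $\Sigma(J)=\{(\omega,\chi):\varphi_{\omega,\chi}(J)=0\}$. By (W), $\Sigma$ is an order-reversing isomorphism from the invariant ideals of $B_0$ to the saturated sets.

Let $J$ be an ideal of $B$, and consider the invariant ideals $J_0=J\cap B_0$ and $J_1=\overline{\Ex(J)}\supset J_0$ of $B_0$. Suppose $(\omega,\chi)\in\Sigma(J_0)$ and $\Gamma_\omega\subset C$. Since $B_0/J_0\subset B/J$, the state $\varphi_{\omega,\chi}|_{B_0}$ extends to a state of $B$ which vanishes on $J$. By \eqref{state}, its only state extension is $\varphi_{\omega,\chi}=\varphi_{\omega,\chi}\circ\Ex$. Thus $(\omega,\chi)\in\Sigma(J_1)$. Membership of a saturated set is unchanged when $\omega$ moves within its quasi-orbit, so the hypothesis gives $\Sigma(J_0)=\Sigma(J_1)$. Hence $J_1=J_0$ and $\Sigma(J)=\Sigma(J_0)$, and by (E) the ideal $J$ is generated by $J_0$. Conversely, applying $\Ex$ shows that the ideal generated by an invariant ideal $J_0$ of $B_0$ meets $B_0$ in $J_0$. So $\Sigma$ is also an order-reversing isomorphism from the ideals of $B$ to the saturated sets.

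If $\omega'\in\overline{\Gamma\omega}$, then $C_{\omega'}\supset C_\omega$. It follows that
\[
T(\omega,\chi):=\overline{\Gamma\omega}\times\chi C_\omega^\perp
\]
is the smallest saturated set containing $(\omega,\chi)$. It corresponds to the largest ideal on which $\varphi_{\omega,\chi}$ vanishes, namely $I(\omega,\chi)$. This proves \eqref{incl}. If $\Gamma_\omega\subset C$, then $\varphi_{\omega,\chi}$ is the unique state extension of a pure state of $B_0$, and is therefore pure. So by \eqref{incl} every $I(\omega,\chi)$ is primitive. The map $I$ is continuous because each $\Sigma(J)$ is closed.

For an open set $U\subset\Omega\times\widehat C$, put $U'=\Gamma q\inv(q(U))$. This is an open set with saturated complement, and $I(U')=I(U)$. So $I$ is open provided it is surjective.

Let $P$ be primitive. Since $P$ is prime, $\Sigma=\Sigma(P)$ is not the union of two proper saturated subsets. Because $q$ is open, the closure of $U'\cap\Sigma$ is saturated; so is $\Sigma\setminus U'$. Therefore $U'\cap\Sigma$ is dense in $\Sigma$ whenever $U$ meets $\Sigma$. Let $U_i$ run through the members of a countable base which meet $\Sigma$. By Baire's theorem there exists $(\omega,\chi)\in\Sigma\cap\bigcap_iU_i'$. Then $T(\omega,\chi)$ meets every $U_i$, so it equals $\Sigma$, and $P=I(\omega,\chi)$.
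\end{proof}

In \S3 the hypothesis of the theorem fails, and we shall work with one quasi-orbit at a time. Every primitive ideal $P$ of $B$ \emph{lies over} a unique quasi-orbit, in the sense that $P\cap C_0(\Omega)=C_0(\Omega\setminus\overline{\Gamma\omega})$ for the points $\omega$ of that quasi-orbit \cite[Corollary 19]{Gr}.

\begin{lemma}\label{free}
Suppose $\Gamma$ is exact. Every primitive ideal lying over the quasi-orbit of $\omega$ contains the kernel $\ker\pi_{\omega,\delta}$ of the restriction map $B\to C_0(\overline{\Gamma\omega})\rtimes_r\Gamma$. If $\Gamma_\omega$ is trivial, this kernel is the unique primitive ideal lying over the quasi-orbit.
\end{lemma}

\begin{proof}
By exactness the kernel is generated by $C_0(\Omega\setminus\overline{\Gamma\omega})$. If $\Gamma_\omega$ is trivial, then by \eqref{state} the only state extending $\varepsilon_\omega$ is $\varphi_{\omega,\delta}$, which is therefore pure. If $P$ lies over the quasi-orbit, then $\varepsilon_\omega$ has a state extension vanishing on $P$, so $P\subset\ker\pi_{\omega,\delta}$.
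\end{proof}

\section{The primitive ideal space of a Bost--Connes--Marcolli algebra}

We write $\A_f$ for the finite adeles of $\Q$, and a superscript $0$ for an identity component. Throughout this section we fix the following data.
\begin{itemize}
\item A connected reductive group $G$ over $\Q$, with centre $Z$ and adjoint group $G\ad$, and an irreducible affine algebraic monoid $M$ over $\Q$ with unit group $G$.
\item A space $X=G(\R)/K_\infty$, where $K_\infty$ is a closed subgroup containing $Z(\R)^0$ and $K_\infty/Z(\R)^0$ is compact. We require that $\operatorname{Lie}K_\infty$ contain the Lie algebra of no nontrivial connected semisimple normal $\Q$-subgroup of $G$.
\item A compact open subgroup $K$ of $G(\A_f)$, and a compact open subsemigroup $K_M$ of $M(\A_f)$ containing $K$.
\end{itemize}
Every BCM pair in the sense of \cite[\S4.1]{HP} provides such data. There $K_\infty$ has finite index in the centraliser of a homomorphism belonging to the Shimura datum, and our conditions on $K_\infty$ follow from the second and third axioms for Shimura data in \cite[\S3.1]{HP}. Notice that $G(\R)/Z(\R)^0$ acts properly on $X$.

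Let $\mathrm{Sh}=\varprojlim_{K'}G(\Q)\backslash(X\times G(\A_f))/K'$, where $K'$ runs through the compact open subgroups, and let $Y=K_M\times\mathrm{Sh}$. The group $G(\A_f)$ acts partially on $Y$ by $g(m,[\tau,l])=(gm,[\tau,lg\inv])$. Consider the continuous compactly supported functions $f$ on $\{(g,y):y,gy\in Y\}$ such that $f(k_1gk_2\inv,k_2y)=f(g,y)$ for $k_1,k_2\in K$. They form a $*$-algebra, with $f^*(g,y)=\overline{f(g\inv,gy)}$ and
\[
(f_1*f_2)(g,y)=\sum_{h\in K\backslash G_y}f_1(gh\inv,hy)f_2(h,y),\qquad G_y:=\{h:hy\in Y\}.
\]
The matrices $(f(gh\inv,hy))_{g,h}$ define a representation $\pi_y$ on $\ell^2(K\backslash G_y)$. The \emph{Bost--Connes--Marcolli algebra} $\cA$ is the completion in the norm $\sup_y\|\pi_y(f)\|$.

We shall compare $\cA$ with a crossed product by a discrete group. Put $Z_X=Z(\Q)\cap K_\infty$ and $\Delta=Z_X\cap K$, and let $\Db$ be the closure of $\Delta$ in $K$. This is a compact central subgroup of $G(\A_f)$, and we let it act trivially on $X$. Define
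\[
\Gamma=G(\Q)/\Delta,\qquad C=Z_X/\Delta,\qquad \Omega=X\times(\Db\backslash M(\A_f)).
\]
The group $\Gamma$ acts diagonally on $\Omega$ from the left. The group $\Gamma/C$ is a central extension of a subgroup of $G\ad(\Q)$, so it is exact. The isotropy group in $C$ of the point represented by $(\tau,x)$ is
\begin{equation}\label{Cx}
C_x=\{z\in Z_X: zx\in\Db x\}/\Delta .
\end{equation}

For $M=M_n$, the scalars contract the whole monoid to zero. We first find a substitute for the scalars in general. Embed $M$ as a closed submonoid of $\End(V)$, for some finite-dimensional $\Q$-vector space $V$.

\begin{lemma}\label{nu}
There is a cocharacter $\nu:\mathbb G_m\to Z$, defined over $\Q$, such that $e=\lim_{t\to0}\nu(t)$ exists in $M$ and every element of $M$ restricts to an automorphism of $eV$.
\end{lemma}

\begin{proof}
Let $T$ be a maximal torus defined over $\Q$, and let $\Phi$ be its set of weights in $V$ over $\overline\Q$. The cocharacters $\mu$ of $T$ which are nonnegative on $\Phi$ are closed under addition. So for one of them the set $\Phi_0=\{\alpha\in\Phi:\langle\mu,\alpha\rangle=0\}$ is contained in the corresponding set for every other. The Weyl group and the Galois group preserve $\Phi$, and generate a finite group of automorphisms of the cocharacter lattice. Let $\nu$ be the sum of the translates of $\mu$ under this group. Then $\nu$ is central and defined over $\Q$. The limit $e$ exists, and is the projection onto the weight spaces for $\Phi_0$. It commutes with $M$ because $G$ is dense in $M$.

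Each $\alpha\in\Phi_0$ vanishes on the cone dual to $\Phi$, so $-\alpha$ is a nonnegative rational combination of elements of $\Phi$. In multiplicative notation we obtain an identity $\alpha^m\prod_{\beta\in\Phi}\beta^{m_\beta}=1$ with $m>0$ and $m_\beta\ge0$. This identity persists on the closure $\overline T$, so every element of $\overline T$ is invertible on $eV$. Finally, $M=G\overline TG$ over $\overline\Q$ for every reductive monoid \cite[Chapter 4]{Re}.
\end{proof}

Let $r:M\to\GL(eV)$ be restriction. The subgroup $G_1=r(G)$ is closed, so $r(M)=G_1$ by density. Thus $eM\cong G_1$ is a group, and is the minimal ideal of $M$; in particular $e$ does not depend on any choices. Define
\[
H=\{g\in G:ge=e\}^0=(\ker r|_G)^0 .
\]
This is a connected normal $\Q$-subgroup which contains the image of $\nu$, and $G/H\to G_1$ is an isogeny. We can now locate points with small isotropy.

\begin{lemma}\label{isotropy}
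For every $(\tau,x)\in X\times M(\A_f)$ there exists $\sigma\in H(\R)^0\tau$ such that the isotropy group in $\Gamma$ of the point represented by $(\sigma,x)$ is $C_x$.
\end{lemma}

\begin{proof}
For $\gamma\in G(\Q)$, the set $\{h\in H(\R)^0:\gamma h\tau=h\tau\}$ is real analytic, so it is either everything or nowhere dense. By Baire's theorem we can choose $\sigma\in H(\R)^0\tau$ such that every $\gamma\in G(\Q)$ which fixes $\sigma$ fixes $H(\R)^0\sigma$ pointwise.

Suppose $\gamma\sigma=\sigma$ and $\gamma x\in\Db x$. Since $r(x)$ is invertible, $r(\gamma)\in r(\Db)$, so $\gamma$ lies in the algebraic group $(\ker r|_G)Z$. This group equals $HZ$, because its image in the adjoint group $G/HZ$ is finite and normal. Let $G'$ be the product of the almost simple normal subgroups of $G$ not contained in $H$. Then $\gamma$ commutes with $G'$, and $G(\R)^0=G'(\R)^0Z(\R)^0H(\R)^0$. Hence $\gamma$ belongs to the pointwise stabiliser $R\subset G(\R)$ of $G(\R)^0\sigma$.

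The group $R\cap G(\Q)$ is normalised by $G(\Q)\cap G(\R)^0$, which is Zariski dense in $G$. So the Zariski closure $L$ of its image in $G\ad$ is a normal $\Q$-subgroup, that is, a product of $\Q$-simple factors. The image of $R$ in $G\ad(\R)$ is compact, and compact linear groups are real algebraic, so this image contains $L(\R)$. As $R$ lies in a conjugate of $K_\infty$, our condition on $\operatorname{Lie}K_\infty$ forces $L=1$. Thus $\gamma$ is central, and it lies in $Z_X$ because it fixes $\sigma$.
\end{proof}

The next lemma restricts the ways in which an orbit can accumulate.

\begin{lemma}\label{bounded}
Let $N$ be a connected normal $\Q$-subgroup of $G$. A subset of $G(\Q)$ whose images in $G\ad(\R)$ and $(G/N)(\A_f)$ are relatively compact meets only finitely many cosets of $\Delta N(\Q)$.
\end{lemma}

\begin{proof}
Let $G'$ be the product of the almost simple normal subgroups not contained in $N$. The homomorphism $G'\times Z^0\to G/N$ is surjective, and surjective $\Q$-homomorphisms carry arithmetic subgroups to arithmetic subgroups \cite[Theorem 4.1]{PR}. So the image of $(G'(\Q)\cap K)\times(\Delta\cap Z^0(\Q))$ is arithmetic in $G/N$. A subset of $(G/N)(\Q)$ which is relatively compact in $(G/N)(\A_f)$ meets finitely many left cosets of a compact open subgroup, and hence of any arithmetic subgroup.

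After splitting our set into finitely many pieces, we may therefore assume that each of its elements $\gamma$ lies in $\gamma_0g_\gamma\Delta N(\Q)$, with $\gamma_0$ fixed and $g_\gamma\in G'(\Q)\cap K$. The isogeny $G'\to G/NZ$ is proper on real points, so the $g_\gamma$ form a relatively compact subset of $G'(\R)$. They lie in a discrete subgroup, so there are finitely many of them.
\end{proof}

Let $H^\flat$ be the closure of $H(\Q)$ in the unrestricted product $\prod_{v\le\infty}H(\Q_v)$. The defect of weak approximation of a connected linear group is finite; that is, $H^\flat$ has finite index in the product (\cite[\S3]{Sa}; see also \cite[\S7.3]{PR}). So $H^\flat$ is open. Consequently the groups $H^1_v=H^\flat\cap H(\Q_v)$ are open, they equal $H(\Q_v)$ for almost all $v$, and $H^1=\prod_vH_v^1$ is a subgroup of finite index in $H^\flat$. In particular $H(\R)^0\subset H^\flat$. Since $G(\Q)$ normalises $H^\flat$, the set
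\[
\Lambda=G(\Q)\,\Db\,H^\flat
\]
is a subgroup of $\prod_vG(\Q_v)$. Let
\[
M^\natural=\Big\{x\in\prod_{p<\infty}M(\Q_p): r(x)\in G_1(\A_f)\Big\},
\]
with the weakest topology for which the coordinates and the map $r:M^\natural\to G_1(\A_f)$ are continuous. Our parameter space is the orbit space
\[
\cQ=\Lambda\backslash(X\times M^\natural),
\]
with the quotient topology. The group \eqref{Cx} depends only on the class $\mathbf q$ of $(\tau,x)$ in $\cQ$, and we also denote it by $C_{\mathbf q}$.

Choose a basis of $V$ consisting of eigenvectors for $\nu$, and let $M(\Z_p)$ be the set of integral matrices in $M(\Q_p)$. A basic open subset of $X\times M(\A_f)$ has the form
\[
U=U_\infty\times\prod_{p\in S}U_p\times\prod_{p\notin S}M(\Z_p),
\]
with $S$ finite. Let $U^\natural$ be the subset of $X\times M^\natural$ defined by the same conditions at $S\cup\{\infty\}$, and by the weaker condition that $r(x_p)$ be integral for $p\notin S$. The sets $U^\natural$ are open and cover $X\times M^\natural$. The second part of the following lemma generalises \cite[Lemma 2.3]{LR}.

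\begin{lemma}\label{approx}
We have $U^\natural\subset H^\flat U$. If $\omega\in X\times M(\A_f)$ and $H^\flat\omega$ meets $U^\natural$, then $H(\Q)\omega$ meets $U$.
\end{lemma}

\begin{proof}
Every element of $M$ is block diagonal for $V=eV\oplus(1-e)V$. Multiplication by $\nu(t)$ fixes the first block and multiplies the entries of the second by positive powers of $t$. By weak approximation for $\mathbb G_m$, we have $\nu(t)\in H^\flat$ for all $t\in\prod_v\Q_v^*$. Taking $t_v=1$ for $v\in S\cup\{\infty\}$, and $t_p$ sufficiently small for each $p\notin S$, we can move any point of $U^\natural$ into $U$.

Now suppose $H^\flat\omega$ meets $U^\natural$, where $\omega=(\tau,x)$. Since $H^\flat$ does not change $r(x)$, there exists $h\in H(\Q)$ with $h\omega\in U^\natural$. Only finitely many of the matrices $hx_p$ fail to be integral. So there is a positive integer $m_0$, prime to $S$, such that $\nu(m)hx_p$ is integral for all $p\notin S$ and all positive multiples $m$ of $m_0$. By the Chinese Remainder Theorem we can take $m$ as close to $1$ as we like in $\prod_{p\in S}\Z_p$. As $\nu(m)\in Z(\R)^0$ acts trivially on $X$, we then have $\nu(m)h\omega\in U$.
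\end{proof}

\begin{proposition}\label{qospace}
The inclusion $M(\A_f)\to M^\natural$ induces a homeomorphism of the quasi-orbit space for the action of $\Gamma$ on $\Omega$ onto $\cQ$.
\end{proposition}

\begin{proof}
We may work with the action of $G(\Q)\Db$ on $X\times M(\A_f)$, which has the same quasi-orbit space. The natural map $\kappa:X\times M(\A_f)\to\cQ$ is continuous. By the first part of Lemma~\ref{approx} we have $\Lambda U=\Lambda U^\natural$, so $\kappa$ is open and surjective. By the second part, points with the same image under $\kappa$ lie in each other's orbit closures.

Conversely, suppose $\omega=(\tau,x)$ and $\omega'=(\tau',x')$ have the same orbit closure. Choose $\gamma_i\in G(\Q)$ and $c_i\in\Db$ with $\gamma_ic_i\omega\to\omega'$. Since $\gamma_i\tau$ converges, the $\gamma_i$ are relatively compact in $G\ad(\R)$. Since $r(\gamma_ic_i)\to r(x')r(x)\inv$, they are relatively compact in $G_1(\A_f)$. The same then holds in $(G/H)(\A_f)$, because a finite morphism is proper on adelic points. By Lemma~\ref{bounded} and the compactness of $\Db$, we can pass to a subsequence and find $\gamma\in G(\Q)$, $c\in\Db$ and $h_i\in H(\Q)$ such that
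\[
h_i\omega\to(\gamma c)\inv\omega'=:(\tau'',x'').
\]
Because $H^1$ has finite index, after passing to a further subsequence and changing $\gamma$ we may assume that $h_i\in H^1$.

The point $x''_p$ lies in the Zariski closure of the algebraic orbit $O_p=Hx_p$. As $H$ is normal, $\dim Hx'_p=\dim Hx''_p\le\dim O_p$, and by symmetry these dimensions are equal. The boundary of $O_p$ consists of orbits of smaller dimension, so $x_p''\in O_p(\Q_p)$. Orbit maps are submersions, so the orbits of $H_p^1$ in $O_p(\Q_p)$ are open, and therefore closed. Thus $x''_p\in H^1_px_p$ for every $p$. The orbits of $H^1_\infty$ in $X$ are closed as well, since $H(\R)^0Z(\R)^0=(HZ)(\R)^0$ is closed in $G(\R)$ and $G(\R)/Z(\R)^0$ acts properly. So $(\tau'',x'')\in H^1\omega$, and $\omega'\in\Lambda\omega$.
\end{proof}

\begin{proposition}\label{combine}
The action of $\Gamma$ on $\Omega$, and its restriction to any open invariant subset, satisfy the hypotheses of Theorem~\ref{williams}.
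\end{proposition}

\begin{proof}
We have seen that $\Gamma/C$ is exact. Since $H(\R)^0\subset\Lambda$, Proposition~\ref{qospace} shows that the point $(\sigma,x)$ of Lemma~\ref{isotropy} lies in the quasi-orbit of $(\tau,x)$.
\end{proof}

It remains to return to $\cA$. Let $D=G(\A_f)/K$. Lemma~\ref{bounded} with $N=1$ shows that $\Gamma$ acts properly on $X\times D$. Hence $G(\Q)\Db\backslash(X\times G(\A_f))$ is locally compact and Hausdorff, and so it is the inverse limit of its quotients by the open subgroups $K'$ of $K$. Since $\Db\subset\Delta K'$, these are the quotients which define $\mathrm{Sh}$, and we recover the standard formula
\begin{equation}\label{Sh}
\mathrm{Sh}=G(\Q)\Db\backslash(X\times G(\A_f)).
\end{equation}
Let
\[
W=\{(\tau,\Db x,aK)\in\Omega\times D: a\inv x\in K_M\}.
\]
This is an open and closed invariant set on which $\Gamma$ acts properly. Its image in $\Omega$ is the open invariant set $\Omega_0=X\times(\Db\backslash G(\A_f)K_M)$. We write $\cQ_0$ for the image of $\Omega_0$ in $\cQ$, which is open, and $D_\omega\subset D$ for the fibre of $W$ over $\omega$.

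For $f$ in the convolution algebra, $\omega=(\tau,\Db x)$ and $aK,bK\in D_\omega$, put
\[
k_f(\omega)_{aK,bK}=f\big(a\inv b,(b\inv x,[\tau,b])\big).
\]
By \eqref{Sh}, $f\mapsto k_f$ is a bijection onto the continuous $\Gamma$-invariant functions on $W\times_\Omega W$ whose support is compact modulo $\Gamma$. It turns convolution into matrix multiplication. For $y=(m,[\tau,l])$, the bijection $Kg\mapsto lg\inv K$ carries $\pi_y(f)$ to $k_f(\tau,\Db lm)$. So the norm of $f$ in $\cA$ is $\sup_{\omega\in\Omega_0}\|k_f(\omega)\|$.

The group $C$ acts freely on $D$, and $k_f(\omega)$ commutes with $C_\omega$. For $\chi\in\widehat C$, let $\rho_{\omega,\chi}(f)$ be the operator given by the matrix $k_f(\omega)$ on the Hilbert space
\[
\{\zeta:D_\omega\to\mathbb C\ :\ \zeta(ca)=\chi(c)\zeta(a)\text{ for }c\in C_\omega,\ |\zeta|\in\ell^2(C_\omega\backslash D_\omega)\}.
\]

\begin{lemma}\label{morita}
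There is a Morita equivalence between $\cA$ and $C_0(\Omega_0)\rtimes_r\Gamma$ under which $\rho_{\omega,\chi}$ corresponds to $\pi_{\omega,\chi}$.
\end{lemma}

\begin{proof}
For $\xi\in C_c(W)$ and $\omega\in\Omega_0$, let $T_\xi(\omega):\ell^2(\Gamma)\to\ell^2(D_\omega)$ have entries $T_\xi(\omega)_{a,\gamma}=\xi(\gamma\omega,\gamma a)$. By properness, the number of nonzero entries in each row and column is bounded independently of $\omega$. So $T_\xi=\bigoplus_\omega T_\xi(\omega)$ is a bounded operator. We represent $\cA$ faithfully by $f\mapsto\bigoplus_\omega k_f(\omega)$, and the crossed product by $\bigoplus_\omega\pi_{\omega,\delta}$. The space of the operators $T_\xi$ is stable under left multiplication by the $k_f$ and under right multiplication by $C_c(\Omega_0)u_g$. Multiplying matrices gives
\begin{align*}
(T_\xi T_\eta^*)(\omega)_{a,b}&=\sum_{\gamma\in\Gamma}\xi(\gamma\omega,\gamma a)\overline{\eta(\gamma\omega,\gamma b)},\\
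T_\xi^*T_\eta&=\sum_{g\in\Gamma}f_gu_g,\quad\text{where } f_g(\omega)=\sum_{a\in D_\omega}\overline{\xi(\omega,a)}\,\eta(g\inv\omega,g\inv a).
\end{align*}
By properness, every $k_f$ is the sum of the $\Gamma$-translates of a function in $C_c(W\times_\Omega W)$. As $D$ is discrete, such a function is a finite sum of functions $\xi(\omega,a)\overline{\eta(\omega,b)}$. So the $T_\xi T_\eta^*$ span a dense subspace of $\cA$, and the closure of $\{T_\xi\}$ is an imprimitivity bimodule between $\cA$ and an ideal $J$ of the crossed product.

Given $\omega\in\Omega_0$ and $a\in D_\omega$, choose $\xi$ supported in $\Omega_0\times\{a\}$ with $\xi(\omega,a)=1$. Since $C$ acts freely on $D$, we have $\varphi_{\omega,\chi}(T_\xi^*T_\xi)=1$ for every $\chi$. By Proposition~\ref{combine} and Theorem~\ref{williams}, no primitive ideal contains $J$, so $J$ is the whole crossed product.

Finally, realise $\pi_{\omega,\chi}$ on the functions $\zeta$ on $\Gamma$ satisfying $\zeta(\gamma c\inv)=\chi(c)\zeta(\gamma)$ for $c\in C_\omega$. Then $\xi\otimes\zeta\mapsto T_\xi(\omega)\zeta$ is an isometry which intertwines the representation induced through the bimodule with $\rho_{\omega,\chi}$. It is onto: for the $\xi$ just chosen and nonzero $\zeta$ supported on $C_\omega$, the function $T_\xi(\omega)\zeta$ is nonzero and supported on $C_\omega a$.
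\end{proof}

\begin{theorem}\label{summary}
Let $\cA$ be any Bost--Connes--Marcolli algebra. Define an equivalence relation on $\cQ_0\times\widehat C$ by
\[
(\mathbf q,\chi)\sim(\mathbf q',\chi')\iff \mathbf q=\mathbf q'\ \text{ and }\ \chi=\chi'\text{ on }C_{\mathbf q}.
\]
Then $(\omega,\chi)\mapsto\ker\rho_{\omega,\chi}$ induces a homeomorphism of $(\cQ_0\times\widehat C)/\!\sim$ onto $\Prim\cA$, and the quotient map is open. The ideal with parameter $(\mathbf q,\chi)$ is contained in the one with parameter $(\mathbf q',\chi')$ if and only if $\mathbf q'\in\overline{\{\mathbf q\}}$ and $\chi=\chi'$ on $C_{\mathbf q}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{combine}, Theorem~\ref{williams} applies to $\Omega_0$. By Proposition~\ref{qospace}, the map $I$ factors through the continuous open surjection $\Omega_0\times\widehat C\to\cQ_0\times\widehat C$, and \eqref{incl} identifies its fibres and the inclusions. Lemma~\ref{morita} transfers the result to $\cA$.
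\end{proof}

For the standard monoids the parameter space is a product.

\begin{corollary}\label{zero}
If $M$ has a zero which lies in $K_M$, and $G$ has weak approximation, then
\[
\cQ_0=\cQ=\prod_pG(\Q_p)\backslash M(\Q_p)
\]
with the product topology.
\end{corollary}

\begin{proof}
The group $G_1=r(M)$ has a zero, so it is trivial. Thus $H=G$, $M^\natural=\prod_pM(\Q_p)$ and $\Lambda=\prod_vG(\Q_v)$, which gives the formula for $\cQ$. Moreover $e$ is the zero of $M$. For $x\in M(\A_f)$ we have $\nu(m!)x\to e\in K_M$ as $m\to\infty$, so $G(\A_f)K_M=M(\A_f)$.
\end{proof}

Let $\mathcal S_p$ be the set of linear subspaces of $\Q_p^n$. Give it the topology generated by the sets $\{L:L\cap U\ne\emptyset\}$, for $U$ open in $\Q_p^n$.

\begin{corollary}\label{GLn}
Take $G=\GL_n$, $M=M_n$, $K_\infty=\R_+^*\mathrm{SO}(n)$, $K=\GL_n(\widehat\Z)$ and $K_M=M_n(\widehat\Z)$. Then
\[
\Prim\cA=\Big(\prod_p\mathcal S_p\setminus\{0\}\Big)\sqcup\widehat{\Q_+^*}.
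\]
The open sets are the open subsets of the first part, and the unions of the whole first part with an open subset of $\widehat{\Q^*_+}$. The ideal for $(L_p)$ is contained in the ideal for $(L_p')$ if and only if $L'_p\subset L_p$ for every $p$.
\end{corollary}

\begin{proof}
The row space identifies $\GL_n(\Q_p)\backslash M_n(\Q_p)$ with $\mathcal S_p$. Spanning $n$-tuples are dense in $L^n$, so the image of an open box $U_1\times\dots\times U_n$ is the set of $L$ which meet every $U_j$. The identification is therefore a homeomorphism. We have $\Delta\subset\{\pm1\}$ and $C\cong\Q^*_+$; the group $C_x$ is trivial for $x\ne0$, and $C_0=C$. Finally, the point $0$ is closed in $\prod_p\mathcal S_p$ and its only neighbourhood is the whole space.
\end{proof}

\begin{remark}
(1) For $n=1$, Corollary~\ref{GLn} is the main theorem of \cite{LR}. For $n=2$ it describes the Connes--Marcolli algebra.

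(2) Let $G$ be the multiplicative group of a number field, $M$ the field itself and $X=G(\R)/G(\R)^0$, with maximal level. Then $\cQ$ is the power set of the set of finite places, and $C$ is the group of fractional ideals with a totally positive generator. This is Takeishi's theorem \cite[\S3]{Ta}.

(3) For the Siegel datum, $G=\GSp_{2g}$ and $M$ is its closure in $M_{2g}$. A singular element of $M$ has isotropic row and column spaces, and by Witt's theorem its left orbit is determined by its row space, which can be any isotropic subspace. So at maximal level Corollary~\ref{GLn} holds with $\mathcal S_p$ replaced by the set consisting of $\Q_p^{2g}$ and its isotropic subspaces.
\end{remark}

\section{The action of $\GL_n(k)$ on the full adelic matrices}

In this section $k$ is a global field, with the discrete topology, and $\A_k$ is its full adele ring. The analysis of $C_0(M_n(\A_k))\rtimes_r\GL_n(k)$ leads to a second action of the same kind on a compact space, so we work in a setting which includes both.

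Let $E$ be a second countable locally compact $k$-vector space, and put
\[
V=k^n,\qquad\Gamma=\GL(V),\qquad\Omega=\Hom_k(V,E)\cong E^n,\qquad B=C_0(\Omega)\rtimes_r\Gamma,
\]
where $gx=x\circ g\inv$. For $E=\A_k^n$ we obtain the action by multiplication on $M_n(\A_k)$.

Write $F(x)$ for the closure of $x(V)$. The spaces $F(x)$ form the set $\cF$ of closed subspaces of $E$ which have a dense subspace of dimension at most $n$. An open subspace of $F\in\cF$ has codimension at most $n$, so $F$ has a smallest open subspace $F^\circ$.

\begin{lemma}\label{closure}
If $F=F(x)$, then $\overline{\Gamma x}=\{y\in\Hom_k(V,F): y(V)+F^\circ=F\}$. Hence $x\mapsto F(x)$ identifies the quasi-orbit space with $\cF$. If $F$ is not discrete, its quasi-orbit contains an injective map.
\end{lemma}

\begin{proof}
Put $W=x(V)$, so that $\Gamma x$ is the set of surjections $V\to W$. Let $O$ be an open neighbourhood of $0$ in $F^\circ$, and let $W_1$ be the span of $O\cap W$. The closure of $W_1$ is a subspace of $F^\circ$ containing $O$, so it equals $F^\circ$. Every $w\in W\cap F^\circ$ therefore lies in $W_1+O$, and hence in $W_1+(O\cap W)=W_1$. Thus $W\cap F^\circ$ is spanned by arbitrarily small vectors.

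The set $Y$ on the right of the asserted formula is open and closed in $\Hom_k(V,F)$, and it contains $\Gamma x$. Let $U$ be a nonempty open subset of $Y$, and choose $y\in U\cap\Hom_k(V,W)$ of maximal rank. Suppose $y(V)\ne W$. Then $y$ is not injective, and $W\cap F^\circ\not\subset y(V)$. Choose $\phi\in V^*$ which does not vanish on $\ker y$. For a sufficiently small $w\in(W\cap F^\circ)\setminus y(V)$, the map $v\mapsto y(v)+\phi(v)w$ lies in $U$ and has image $y(V)+kw$. This contradicts maximality, so $y\in\Gamma x$, and the formula follows.

The formula shows that $F(x)$ determines $\overline{\Gamma x}$. Conversely, $y\in\overline{\Gamma x}$ implies $F(y)\subset F(x)$. Finally, the quasi-orbit of $x$ is a dense $G_\delta$ in $Y$. If $F$ is not discrete, each of the countably many sets $\{y\in Y:y(v)=0\}$ with $v\neq0$ is nowhere dense, and Baire's theorem gives the last assertion.
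\end{proof}

The lemma also makes the topology of $\cF$ explicit. A base consists of the sets $F(U)$ for open boxes $U=U_1\times\dots\times U_n$, and $F'\in F(U)$ exactly when there are vectors $y_j\in U_j\cap F'$ which span $F'$ modulo $F'^\circ$. We next identify $\cF$ in the adelic case. The closed $\A_k$-submodules of $\A_k^n$ are the sets $L=\{a:a_v\in L_v\text{ for all }v\}$, where each $L_v$ is a subspace of $k_v^n$.

\begin{proposition}\label{subspaces}
If $E=\A_k^n$, then $\cF$ is the set of all closed $k$-subspaces of $E$. These are the spaces
\[
F=L\oplus kw_1\oplus\dots\oplus kw_s,
\]
where $L$ is a closed $\A_k$-submodule, and there are $\A_k$-linear forms $\xi_1,\dots,\xi_s$ on $E$ which vanish on $L$ and satisfy $\xi_i(w_j)=\delta_{ij}$. We have $F^\circ=L$.
\end{proposition}

\begin{proof}
A space of the stated form equals $\{a:\xi_j(a)\in k\text{ for all }j,\ a-\sum_j\xi_j(a)w_j\in L\}$. So it is closed, and $L$ is open in it. An open $k$-subspace of $L$ contains every $L_v$ and is closed, so it equals $L$. Thus $F^\circ=L$. Notice also that $s+\dim L_v\le n$ for every $v$.

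Let $x:k^m\to E$ be linear, with $m$ arbitrary. Fix a nontrivial character of $\A_k/k$, and use it to identify $\widehat E$ with the $\A_k$-linear forms on $E$. The annihilator of $x(k^m)$ consists of the forms $\xi$ for which $\xi\circ x$ takes values in $k$. Choose $\xi_1,\dots,\xi_s$ among them so that the $\xi_i\circ x$ are a basis of the resulting subspace of $(k^m)^*$. Choose a basis $v_1,\dots,v_m$ of $k^m$ such that $w_j=x(v_j)$ satisfies $\xi_i(w_j)=\delta_{ij}$, and let $L$ be the closed $\A_k$-submodule generated by $w_{s+1},\dots,w_m$. The annihilator of $x(k^m)$ is $\sum_ik\xi_i+\{\xi:\xi\circ x=0\}$, and it annihilates the larger closed group $L\oplus kw_1\oplus\dots\oplus kw_s$. By duality, this group is the closure of $x(k^m)$.

Next let $L$ be any closed submodule, and put $m=\max_v\dim L_v$. Choose an adelic $n\times m$ matrix $x$ such that $x_v$ has column space $L_v$ for all $v$, and has entries of positive valuation for all nonarchimedean $v$. If $\xi\circ x$ has coefficients in $k$, they have positive valuation at almost all places, so they vanish. Thus $s=0$ in the preceding paragraph, and $x(k^m)$ is dense in $L$.

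Finally, let $F$ be a closed subspace, let $L$ be the largest $\A_k$-submodule in $F$, which is closed, and define $m$ as above. For a finite-dimensional subspace $W$ of $F$, the closure of $L+W$ has a dense subspace of finite dimension. So it has the stated form, with some submodule $L'$. We have $L'\subset L$ by maximality, and $L'=L$ because $L'$ is open in $L$. Hence $\dim(L+W)/L\le n-m$. It follows that $\dim F/L\le n-m$, so $F\in\cF$.
\end{proof}

We return to a general $E$. Call $F\in\cF$ \emph{deficient} if it is discrete and has dimension less than $n$. If $F$ is not deficient, its quasi-orbit contains an injective map, whose isotropy group is trivial. If $F=F(x)$ is deficient, its quasi-orbit is the closed discrete orbit $\Gamma x$, the space $N=\ker x$ is nonzero, and
\[
\Gamma_x=\{g:(g-1)V\subset N\}\cong(F^*\otimes N)\rtimes\GL(N).
\]
Here $F^*$ is the linear dual, identified with $N^\perp\subset V^*$ by $\alpha\mapsto\alpha\circ x$, and $\phi\otimes v$ is the operator $u\mapsto\phi(u)v$.

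A \emph{label} for a deficient $F$ is either a proper subspace $A$ of $F^*$ or a character $\chi$ of $k^*$. To a label $d$ we attach a subspace $A_{x,d}$ of $V^*$, a subgroup $R_{x,d}$ of $\Gamma_x$, and a character $\psi_{x,d}$ of $R_{x,d}$:
\[
\begin{array}{c|c|c|c}
d & A_{x,d} & R_{x,d} & \psi_{x,d}\\ \hline
A & \{\alpha\circ x:\alpha\in A\} & 1+A_{x,d}\otimes N & 1\\
\chi & N^\perp & \{g\in\Gamma_x: g|_N\in k^*\} & \chi(g|_N)
\end{array}
\]
If $F=F(x)$ is not deficient, it has the single label $0$, for which $A_{x,0}=0$ and $\psi_{x,0}=\delta$. In all cases $R_{x,d}$ is metabelian and normal in $\Gamma_x$. The character $\psi_{x,d}$ is invariant under conjugation by $\Gamma_x$, and equals $1$ on $1+A_{x,d}\otimes\ker x$. The ideal
\[
I(F,d):=\ker\pi_{x,\psi_{x,d}}
\]
does not depend on the choice of $x$ with $F(x)=F$.

\begin{proposition}\label{bijection}
The map $(F,d)\mapsto I(F,d)$ is a bijection of the set of labelled elements of $\cF$ onto $\Prim B$.
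\end{proposition}

\begin{proof}
If $F$ is not deficient, Lemma~\ref{free} shows that $I(F,0)$ is the unique primitive ideal lying over $F$. Suppose $F=F(x)$ is deficient. By the same lemma, the primitive ideals over $F$ come from $C_0(\Gamma/\Gamma_x)\rtimes_r\Gamma$. They therefore correspond, by induction, to the primitive ideals of
\[
C_r^*(\Gamma_x)\cong C(\Hom_k(N,E_1))\rtimes_r\GL(N),
\]
where the compact $k$-vector space $E_1$ is the Pontryagin dual of $F^*$.

The closed subspaces of $E_1$ are the annihilators $A^\perp$ of the subspaces $A$ of $F^*$. They are compact and $k$ is infinite, so they have no proper open subspaces. Suppose $A\ne F^*$. Then $A^\perp$ is not discrete. For $\alpha\notin A$, the elements of $A^\perp$ which are trivial on $k\alpha$ form a closed subgroup of infinite index, and hence a null set. So almost every $\theta\in A^\perp$ is nontrivial on all these lines, and then $k\theta$ is dense in $A^\perp$. By Lemmas~\ref{closure} and~\ref{free}, $A^\perp$ defines a quasi-orbit carrying exactly one primitive ideal. This ideal is the kernel of the quotient map onto
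\[
C(\Hom_k(N,A^\perp))\rtimes_r\GL(N)\cong C_r^*(\Gamma_x/R_{x,A}),
\]
and it induces $I(F,A)$.

The remaining primitive ideals lie over $0\subset E_1$, so they come from $C_r^*(\GL(N))$. Each determines a character $\chi$ of the centre $k^*$, and contains the ideal $J_\chi$ generated by $\ker\chi\subset C^*(k^*)$. The kernel of $\Ind_{k^*}^{\GL(N)}\chi$ contains $\ker\chi$, and the expectation onto $C^*(k^*)$ maps it into $\ker\chi$. So by (E) this kernel is $J_\chi$, and the quotient by $J_\chi$ is a reduced twisted group $C^*$-algebra of $\PGL(N)$.

Now $\PGL(N)$ has no nontrivial amenable normal subgroup: when $\dim N\ge2$, its nontrivial normal subgroups contain $\mathrm{PSL}(N)$, which has nonabelian free subgroups. A linear group with this property is $C^*$-simple \cite{BKKO}, and all reduced twisted group $C^*$-algebras of a $C^*$-simple group are simple \cite{BK}. So $J_\chi$ is maximal, and is the only primitive ideal with central character $\chi$. It induces $I(F,\chi)$.
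\end{proof}

We use this bijection to transfer the topology of $\Prim B$ to the labelled subspaces.

\begin{theorem}\label{full}
Let $F=F(x)$ and $N=\ker x$, and let $U$ run through the open neighbourhoods of $x$ in $\Omega$. The following sets form a neighbourhood base at $(F,d)$.
\begin{enumerate}
\item If $F$ is not deficient: the sets $\{(F(y),d'):y\in U\}$.
\item If $F$ is deficient and $d$ is a subspace: the sets
\[
\{(F(y),d'):y\in U,\text{ and either } N\not\subset\ker y\text{ or }A_{y,d'}\cap\Phi=\emptyset\},
\]
where $\Phi$ runs through the nonempty finite subsets of $N^\perp\setminus A_{x,d}$.
\item If $F$ is deficient and $d$ is a character: the sets
\[
\{(F(y),d'):y\in U,\text{ and } d'\in O\text{ if $\ker y=N$ and $d'$ is a character}\},
\]
where $O$ runs through the open neighbourhoods of $d$ in $\widehat{k^*}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that each of these sets $\mathcal N$ is a neighbourhood. It suffices to find $b\notin I(F,d)$ which belongs to $I(F',d')$ for every $(F',d')\notin\mathcal N$. The representation which defines $I(F',d')$ acts on a direct sum of spaces $\mathcal H_y$, indexed by an orbit of points $y$ with $F(y)=F'$. On $\mathcal H_y$ the algebra $C_0(\Omega)$ acts by $\varepsilon_y$, and the group $R_{y,d'}$ acts by $\psi_{y,d'}$. Fix $f\in C_c(U)$ with $f(x)=1$.

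In case (1) none of these points $y$ lies in $U$, so we take $b=f$.

In case (2), fix a nonzero $v\in N$. Since $k$ is infinite, we can choose $t_\phi\in k$, for $\phi\in\Phi$, such that $\sum_{\phi\in\Psi}t_\phi\phi\notin A_{x,d}$ for every nonempty $\Psi\subset\Phi$. The elements $g_\phi=1+t_\phi\phi\otimes v$ of $\Gamma_x$ commute, and we put
\[
b=\prod_{\phi\in\Phi}(1-u_{g_\phi})\,f.
\]
Expanding the product gives $\varphi_{x,\psi_{x,d}}(b)=1$. If $(F',d')\notin\mathcal N$, $y\in U$ and $F(y)=F'$, then $v\in\ker y$ and some $\phi\in\Phi$ lies in $A_{y,d'}$. The corresponding $g_\phi$ acts trivially on $\mathcal H_y$, so $b$ vanishes on $\mathcal H_y$.

In case (3), fix a complement to $N$ in $V$. For $t\in k^*$, let $j(t)$ act as $t$ on $N$ and as $1$ on the complement. This defines a homomorphism $j$ of $C^*(k^*)=C(\widehat{k^*})$ into the multiplier algebra of $B$. Choose $h\in C(\widehat{k^*})$ vanishing outside $O$ with $h(d)=1$, and put $b=j(h)f$. Then $\varphi_{x,\psi_{x,d}}(b)=1$. If $(F',d')\notin\mathcal N$, $y\in U$ and $F(y)=F'$, then $\ker y=N$ and $d'$ is a character outside $O$. So $j(h)$ acts on $\mathcal H_y$ as $h(d')=0$.

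Now we show that every neighbourhood contains one of these sets. Let $U_i$ shrink to $x$; in case (2) let $\Phi_i$ increase to $N^\perp\setminus A_{x,d}$, and in case (3) let $O_i$ shrink to $d$. Take any $y_i$ and $d_i$ satisfying the conditions which define the $i$th set, and put $J=\bigcap_iI(F(y_i),d_i)$. We have to prove that $J\subset I(F,d)$.

Write $N_i=\ker y_i$. After passing to a subsequence, we may assume that the functions $\psi_{y_i,d_i}$ converge pointwise to a function $\psi$, and that the indicator functions of the $N_i$ converge to that of a subspace $N_\infty\subset N$. Then $\psi$ is a character of a metabelian subgroup $R$, every $g\in R$ satisfies $(g-1)V\subset N_\infty$, and $\varphi_{x,\psi}$ vanishes on $J$.

In case (1), the sets $F(U)$ form a neighbourhood base at $F$ in $\cF$ for any choice of $x$, so we may assume that $x$ is injective. Then $\psi=\delta$, as required. For the remaining cases there are two possibilities.

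\smallskip\noindent\textbf{Case I:} $N_\infty\ne N$. Every finite subset of $N\setminus\{0\}$ is avoided by a hyperplane of $N$. So there are $g_m\in\Gamma_x$ such that each nonzero vector belongs to only finitely many of the spaces $g_mN_\infty$. The conjugates of $\psi$ by the $g_m$ then converge pointwise to $\delta$. Thus $\varphi_{x,\delta}$ vanishes on $J$, and $J\subset I(F,d)$ by \eqref{weak}.

\smallskip\noindent\textbf{Case II:} $N_\infty=N$, so that $N\subset N_i$ for large $i$. Suppose first that, for infinitely many $i$, we have $N_i=N$ and $d_i$ is a character. This cannot happen in case (2), since $A_{y_i,d_i}=N^\perp$ would meet $\Phi_i$. In case (3) these $d_i$ converge to $d$, so $\psi=\psi_{x,d}$ and we are done.

Otherwise, let $g\in R$. For large $i$ we have $g\in R_{y_i,d_i}$, so $g$ acts on $N_i$ as a scalar. This scalar is $1$: if $d_i$ is not a character, this holds by definition, and if $d_i$ is a character, it holds because $g$ acts trivially on $N_i/N\ne0$. Hence $\psi(g)=1$. Moreover, since $(g-1)V\subset N$,
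\[
g-1\in A_{y_i,d_i}\otimes N\subset N^\perp\otimes N\quad\text{for all large }i.
\]
In case (3) this shows that $\psi_{x,d}$ extends $\psi$. In case (2), the coefficients of $g-1$ with respect to a basis of $N$ lie in $N^\perp\setminus\Phi_i$ for all large $i$, and hence in $A_{x,d}$. So again $\psi_{x,d}$ extends $\psi$. In both cases \eqref{weak} gives $J\subset I(F,d)$.
\end{proof}

Together with Propositions~\ref{subspaces} and~\ref{bijection}, this settles the adelic case.

\begin{corollary}\label{fulladeles}
For every global field $k$ and every $n\ge1$, the primitive ideals of $C_0(M_n(\A_k))\rtimes_r\GL_n(k)$ are parametrised, without repetition, by
\begin{enumerate}
\item the closed $k$-subspaces of $\A_k^n$ which are either not discrete, or discrete of dimension $n$;
\item the pairs $(F,A)$, where $F$ is a discrete $k$-subspace of dimension less than $n$ and $A$ is a proper subspace of $F^*$;
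\item the pairs $(F,\chi)$, where $F$ is as in \textup{(2)} and $\chi\in\widehat{k^*}$.
\end{enumerate}
Neighbourhood bases at the three kinds of point are given by the corresponding parts of Theorem~\ref{full}.
\end{corollary}

\begin{remark}
(1) For $n=1$, the closed subspaces are the closed ideals of $\A_k$, which correspond to sets of places, and the lines $ku$ through ideles $u$, which correspond to idele classes. Only $0$ is deficient, so the second family is empty. We recover the parametrisations of \cite[\S3]{LR} and \cite[\S3]{BT}, now for function fields as well.

(2) For $n=2$, the primitive ideals lying over a discrete line form a copy of $\widehat{k^*}$ together with one further point, whose closure contains that copy. So for $n\ge2$ the fibres of $\Prim B\to\cF$ need not be Hausdorff, and there can be no description of the kind given in Theorem~\ref{summary}.

(3) Unlike \S2, this section is confined to matrices. We have not determined the ideals of $C_0(M(\A_\Q))\rtimes_rG(\Q)$ for a general reductive monoid $M$.
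\end{remark}

\end{document}
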